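# Newton Polygons of $(q,t)$-Kostka Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Newton polygon of every $(q,t)$-Kostka polynomial. Two arcs of its boundary are described by covers of one Young diagram by others, and the other two by minimal charges of tableaux. We also determine the Newton polytope of each modified Macdonald polynomial in all of the variables $x,q,t$. It follows that $\widetilde H_\lambda(x;q,q)$ is saturated in $x$ and $q$ jointly, and that the dominant terms of $\widetilde H_\lambda$ form a Lorentzian polynomial for all $q,t>0$. The proofs use matroid union and an interpretation of the Haglund–Haiman–Loehr formula as Gaussian elimination of random matrices over a power series ring.

## 1. Introduction

A basic question about a polynomial from representation theory is which monomials occur in it. The convex hull of their exponents is the **Newton polytope** $\mathrm{Newton}(f)$, and $f$ is **saturated** if every lattice point of this polytope is an exponent of $f$. Monical, Tokcan, and Yong [MTY] began a systematic study of these polytopes. Fink, Mészáros, and St. Dizier [FMS] determined them for Schubert and key polynomials, and Bechtloff Weising and Black [BB] proved that non-symmetric Macdonald polynomials have M-convex supports. In several cases saturation has since been strengthened to the Lorentzian property of Brändén and Huh [BH]; see [HMMS, NW].

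The saturation theorems for Macdonald polynomials treat $q$ and $t$ as scalars. For the modified Macdonald polynomials
$$\widetilde H_\lambda(x;q,t)=\sum_\nu \widetilde K_{\nu\lambda}(q,t)\,s_\nu(x)$$
this loses the information of interest, since every monomial in $x$ of degree $|\lambda|$ occurs. By Haiman's theorem [Ha], the exponents of the **$(q,t)$-Kostka polynomial** $\widetilde K_{\nu\lambda}$ are the bidegrees in which the Specht module $S^\nu$ occurs in the Garsia–Haiman module $R_\lambda$. These polynomials need not be saturated [MTY, Example 3.7]. Positive formulas exist for special shapes [Fi, St, Za], but we know of no earlier description of their Newton polygons in general. We give one here.

Identify a partition $\lambda$ of $N$ with its **diagram** $\{(i,j)\in\mathbb N^2: i<\lambda_{j+1}\}$. For finite $D\subset\mathbb N^2$ put $\tau(D)=\sum_{d\in D}d$, so that $\tau(\lambda)=(n(\lambda'),n(\lambda))$. Let $\mu$ be a weak composition of $N$. A **cover** of $\lambda$ of type $\mu$ is a tuple $\mathbf D=(D_1,D_2,\dots)$ of diagrams with $|D_k|=\mu_k$ such that
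$$\sum_k|D_k\cap T|\ \ge\ |T|\qquad\text{for every diagram }T\subseteq\lambda. \tag{1}$$
Put $\tau(\mathbf D)=\sum_k\tau(D_k)$. For $\alpha\trianglerighteq\beta$ in dominance order, let $\mathrm{mc}(\alpha,\beta)$ be the least charge of a semistandard tableau of shape $\alpha$ and content $\beta$. For fixed $\lambda$, define
$$A(\nu)=\mathrm{conv}\{\tau(\mathbf D):\ \mathbf D\text{ a cover of }\lambda\text{ of type }\nu'\}+\mathbb R_{\ge0}\times\mathbb R_{\ge0},$$
$$B(\nu)=\mathrm{conv}\{(\mathrm{mc}(\kappa',\lambda'),\ n(\lambda)-\mathrm{mc}(\nu,\kappa)):\ \kappa\trianglelefteq\lambda,\ \kappa\trianglelefteq\nu\}+\mathbb R_{\ge0}\times\mathbb R_{\le0}.$$

**Theorem 1.1.** *For all partitions $\nu$ and $\lambda$ of $N$,*
$$\mathrm{Newton}(\widetilde K_{\nu\lambda})=A(\nu)\cap B(\nu)\cap\big(\tau(\lambda)-A(\nu')\big)\cap\big(\tau(\lambda)-B(\nu')\big).$$
*Moreover, each of these four sets is the Minkowski sum of $\mathrm{Newton}(\widetilde K_{\nu\lambda})$ with a quadrant.*

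In particular, this gives the lowest and the highest degree in which any irreducible representation occurs in any Garsia–Haiman module, for any weighting of the two gradings.

For monomial coefficients we obtain more. Fix $n$, and let $c_\mu(q,t)$ be the coefficient of $x^\mu$ in $\widetilde H_\lambda(x_1,\dots,x_n;q,t)$. We order $\mathbb R^2$ componentwise.

**Theorem 1.2.** *Let $\lambda$ be a partition of $N$, and let $\mu\in\mathbb N^n$ with $|\mu|=N$.*

1. *The maximal exponents of $c_\mu$ are exactly the maximal points among the $\tau(\lambda)-\tau(\mathbf D)$, where $\mathbf D$ is a cover of type $\mu$.*
2. *$\mathrm{Newton}(c_\mu)$ consists of the points of $\mathbb R^2_{\ge0}$ lying weakly below a convex combination of these points.*
3. *For every $(a,b)\in\mathbb R^2$, the function $\mu\mapsto\max\{ai+bj: q^it^j\text{ occurs in }c_\mu\}$ is M-concave.*

Part 2 determines the Newton polytope of $\widetilde H_\lambda$ in $\mathbb R^{n+2}$. Part 3 has the following consequences.

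**Corollary 1.3.** *The polynomial $\widetilde H_\lambda(x_1,\dots,x_n;q,q)$ is saturated as a polynomial in $x_1,\dots,x_n,q$.*

**Corollary 1.4.** *For real $q,t>0$, let $\hat c_\mu$ be the largest value of a monomial $q^it^j$ occurring in $c_\mu$. Then $\sum_\mu \hat c_\mu\,x^\mu/\mu!$ is Lorentzian.*

Bechtloff Weising and Black [BB] raised the question of Lorentzian properties in the non-symmetric case. Corollary 1.4 concerns only dominant terms, and we do not prove that $\sum_\mu c_\mu x^\mu/\mu!$ is Lorentzian.

The sets $A(\nu)$ and $B(\nu)$ need different methods. For $A(\nu)$ we combine the orbit method of Garsia and Haiman [GH] with matroid union. The argument is a graded version of the theorems of Gamas and Dias da Silva on symmetrized tensors [Di, Be]. For $B(\nu)$ we expand $\widetilde H_\lambda$ in Hall–Littlewood polynomials and show that the order of vanishing in $q$ of each coefficient is already seen in a Kostka–Foulkes polynomial. This rests on an integral formula, which is a variant of Mellit's count of nilpotent matrices over a power series ring [Me]. Mellit suggested comparing his count with the Haglund–Haiman–Loehr (HHL) formula. We derive our variant from that formula, by a procedure resembling the pairing in multiline queues [CMW].

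Section 2 collects the facts we use. In Section 3 we find $A(\nu)$, and in Section 4 we prove the integral formula. In Section 5 we find $B(\nu)$ and prove Theorem 1.1. Section 6 proves Theorem 1.2 and its corollaries.

## 2. Modified Macdonald polynomials and their combinatorics

### 2.1. Kostka polynomials

The facts in this subsection are in [Mac, III.6 and VI.8]. We have $\widetilde K_{(N)\lambda}=1$ and
$$\widetilde H_\lambda(x;q,t)=\widetilde H_{\lambda'}(x;t,q),\qquad \widetilde K_{\nu\lambda}(q,t)=q^{n(\lambda')}t^{n(\lambda)}\widetilde K_{\nu'\lambda}(q^{-1},t^{-1}). \tag{2}$$
Put $K_{\nu\lambda}(q,\eta)=\eta^{n(\lambda)}\widetilde K_{\nu\lambda}(q,\eta^{-1})$. This is a polynomial by Theorem 2.1 below, and
$$K_{\nu\lambda}(0,\eta)=K_{\nu\lambda}(\eta),\qquad K_{\nu\lambda}(q,0)=K_{\nu'\lambda'}(q). \tag{3}$$
Here the **Kostka–Foulkes polynomial** $K_{\nu\lambda}(\eta)$ counts semistandard tableaux of shape $\nu$ and content $\lambda$ by charge. It is nonzero exactly when $\nu\trianglerighteq\lambda$, and then its lowest degree is $\mathrm{mc}(\nu,\lambda)$. The matrix $(K_{\nu\lambda}(\eta))$ is unitriangular and is the identity at $\eta=0$.

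The integral form $J_\lambda(x;q,\eta)$ is a combination of the monomial symmetric functions $m_\rho$ with $\rho\trianglelefteq\lambda$, and
$$J_\lambda[X/(1-\eta);q,\eta]=\sum_\nu K_{\nu\lambda}(q,\eta)\,s_\nu. \tag{4}$$

### 2.2. Garsia–Haiman modules

Let $\mathcal P=\mathbb C[y_1,z_1,\dots,y_N,z_N]$, with $\mathfrak S_N$ permuting the pairs $(y_l,z_l)$. For $D\subset\mathbb N^2$ and $I\subseteq[N]$ of the same size, put $\Delta_D(I)=\det(y_l^iz_l^j)_{l\in I,\,(i,j)\in D}$. For $S\subset\mathbb N^2$ with $|S|=|D|$, write $\Delta_D(S)$ for its value at the points of $S$, which is defined up to sign.

Let $L(f)$ be the constant term of $f(\partial)\Delta_\lambda([N])$. Thus $L$ is alternating, and it is nonzero on a monomial exactly when the $N$ exponent pairs of that monomial are the cells of $\lambda$. Define
$$\mathcal J=\{f: L(fg)=0\text{ for all }g\in\mathcal P\},\qquad R_\lambda=\mathcal P/\mathcal J.$$

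**Theorem 2.1** ([Ha]). *The module $R_\lambda$ has dimension $N!$, and the coefficient of $q^it^j$ in $\widetilde K_{\nu\lambda}$ is the multiplicity of $S^\nu$ in its part of bidegree $(i,j)$.*

Hence $c_\mu$ is the Hilbert series of the invariants of the Young subgroup $\mathfrak S_\mu$ in $R_\lambda$. Similarly, $E_\mu=\langle\widetilde H_\lambda,e_\mu\rangle$ is the Hilbert series of the anti-invariants. By (2),
$$c_\mu(q,t)=q^{n(\lambda')}t^{n(\lambda)}E_\mu(q^{-1},t^{-1}). \tag{5}$$

### 2.3. The HHL formula

Consider fillings $\sigma:\lambda'\to[n]$. Row $r$ from the bottom has $\lambda'_r$ cells. For a cell $u$, let $\mathrm{arm}(u)$ and $\mathrm{leg}(u)$ count the cells of $\lambda'$ to its right and above it. Let $\beta(u)$ be the entry directly below $u$, with $\beta(u)=n$ in the bottom row. Let $\prec_\beta$ be the strict total order
$$\beta,\ \beta-1,\ \dots,\ 1,\ n,\ n-1,\ \dots,\ \beta+1.$$

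Define $\mathrm{maj}(\sigma)$ as the sum of $\mathrm{leg}(u)+1$ over the cells with $\sigma(u)>\beta(u)$. Define $\mathrm{inv}(\sigma)$ as the number of pairs $u,v$ in a common row, with $u$ to the left of $v$, such that $\sigma(u)\prec_{\beta(u)}\sigma(v)$. These pairs are the inversion triples and bottom row inversions of [HHL, Section 2]. Applying the main theorem of that paper to $\lambda'$ and using (2) gives the following.

**Theorem 2.2** ([HHL]). $\ \widetilde H_\lambda(x;q,t)=\sum_{\sigma:\lambda'\to[n]}q^{\mathrm{maj}(\sigma)}t^{\mathrm{inv}(\sigma)}x^\sigma.$

## 3. From Garsia–Haiman modules to matroid union

Let $\Omega\subset(\mathbb C^2)^N$ be the set of the $N!$ orderings of the cells of $\lambda$, and let $\mathcal I$ be its vanishing ideal. We write $(y)_i=y(y-1)\cdots(y-i+1)$. The polynomial $(y)_i(z)_j$ is nonzero at $u\in\mathbb N^2$ only if $u\ge(i,j)$. In particular, it vanishes on $\lambda$ if $(i,j)\notin\lambda$.

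The first lemma is the orbit method of [GH], with both gradings retained.

**Lemma 3.1.** *There is an $\mathfrak S_N$-equivariant linear map $\mathcal P\to R_\lambda$ with kernel $\mathcal I$ that sends bidegree $(i,j)$ into the sum of the bidegrees $\le(i,j)$.*

*Proof.* Give $y_l$ degree $a>0$ and $z_l$ degree $b>0$, and let $e$ be the degree of $\Delta_\lambda([N])$. Put $\Lambda(f)=\sum_{\omega\in\Omega}\mathrm{sgn}(\omega)f(\omega)$.

On the basis element $\prod_l(y_l)_{i_l}(z_l)_{j_l}$, the value of $\Lambda$ is a determinant. It vanishes unless the pairs $(i_l,j_l)$ are the cells of $\lambda$. In that case it is triangular up to reordering and equals $\pm\prod_l i_l!\,j_l!$. With a suitable sign convention, it therefore equals the value of $L$ on the leading monomial. Since $L$ kills all degrees other than $e$, we have $\Lambda=L$ on polynomials of degree at most $e$.

Let $g\in\mathcal I$ have top degree form $\bar g$, and let $h$ be a monomial. If $\bar gh$ has degree $e$, then $L(\bar gh)=L(gh)=\Lambda(gh)=0$. Otherwise $L(\bar gh)=0$ trivially. So the ideal of top degree forms of $\mathcal I$ lies in $\mathcal J$. Both ideals have codimension $N!$ by Theorem 2.1, so they are equal.

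Choose a bigraded $\mathfrak S_N$-stable complement $H\cong R_\lambda$ to $\mathcal J$. By the last paragraph, $\mathcal P=H\oplus\mathcal I$, and the projection onto $H$ does not raise the degree. This projection does not depend on $(a,b)$. Letting $(a,b)$ tend to $(1,0)$ and to $(0,1)$ proves the claim. ∎

A **weak cover** is defined like a cover, except that the $D_k$ may be arbitrary subsets of $\mathbb N^2$. Taking $T=\lambda$ in (1) shows that every $D_k$ lies in $\lambda$.

**Lemma 3.2.** *A tuple $\mathbf D$ of total size $N$ is a weak cover if and only if there is a bijection $\phi:\lambda\to\bigsqcup_kD_k$ with $\phi(u)\le u$ for all $u$. For every weak cover $\mathbf D$ there is a cover $\mathbf D'$ of the same type with $\tau(\mathbf D')\le\tau(\mathbf D)$.*

*Proof.* Such a bijection sends the cells of a diagram $T$ to elements lying in $T$, which gives (1). For the converse, Hall's condition for $S\subseteq\lambda$ follows from (1) for the smallest diagram containing $S$.

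If some $D_k$ is not a diagram, move one of its elements one step left or down, to a point of $\mathbb N^2\setminus D_k$. This preserves (1) and lowers $\tau$. Repeating it ends in a cover. ∎

**Lemma 3.3.** *For every cover $\mathbf D$ there is a set partition $\lambda=\bigsqcup_kS_k$ with $|S_k|=|D_k|$ and $\Delta_{D_k}(S_k)\ne0$ for all $k$.*

*Proof.* Let $M_k$ be the matroid on $\lambda$ in which $(u_1,u_2)$ is represented by the vector $(u_1^iu_2^j)_{(i,j)\in D_k}$. Given $S\subseteq\lambda$, let $T$ be the set of exponents of the standard monomials of the vanishing ideal of $S$, in lexicographic order. Then $T$ is a diagram of size $|S|$. It lies in $\lambda$, because $(y)_i(z)_j$ vanishes on $S$ whenever $(i,j)\notin\lambda$.

The monomials indexed by $T$ are linearly independent functions on $S$, so $\mathrm{rk}_{M_k}(S)\ge|D_k\cap T|$. By (1), $\sum_k\mathrm{rk}_{M_k}(S)\ge|S|$ for all $S$. The matroid union theorem [Sch, Chapter 42] now partitions $\lambda$ into sets $S_k$ independent in $M_k$. Since $|S_k|\le|D_k|$ and both sum to $N$, equality holds for every $k$. ∎

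**Proposition 3.4.** *The minimal exponents of $E_\mu$ are the minimal points among the $\tau(\mathbf D)$, where $\mathbf D$ is a cover of type $\mu$.*

*Proof.* Let $I_1,I_2,\dots$ be the blocks of $\mathfrak S_\mu$. The anti-invariants are spanned by the products $\prod_k\Delta_{D_k}(I_k)$, where the $D_k$ are arbitrary sets of size $\mu_k$. Such a product has bidegree $\tau(\mathbf D)$. If it is nonzero in $R_\lambda$, then one of its monomials divides a monomial of $\Delta_\lambda([N])$. This gives a bijection as in Lemma 3.2. Hence every exponent of $E_\mu$ lies weakly above $\tau(\mathbf D')$ for some cover $\mathbf D'$.

Conversely, let $\mathbf D$ be a cover. By Lemma 3.3, the product is nonzero at a point of $\Omega$ that places $S_k$ on $I_k$. By Lemma 3.1, $R_\lambda$ has a nonzero anti-invariant of bidegree at most $\tau(\mathbf D)$. ∎

**Proposition 3.5.** $\ \mathrm{Newton}(\widetilde K_{\nu\lambda})+\mathbb R_{\ge0}^2=A(\nu).$

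*Proof.* Every exponent of $\widetilde K_{\nu\lambda}$ is an exponent of $E_{\nu'}$, because $s_\nu$ occurs in $e_{\nu'}$ and there is no cancellation by Theorem 2.1. So the left side lies in $A(\nu)$ by Proposition 3.4.

For the other inclusion, fix $a,b>0$ and a cover $\mathbf D$ of type $\nu'$. We must find an exponent $(i,j)$ of $\widetilde K_{\nu\lambda}$ with $ai+bj\le(a,b)\cdot\tau(\mathbf D)$. Take $S_k$ as in Lemma 3.3, blocks $I_k$ of size $\nu'_k$, and a point $\omega\in\Omega$ placing $S_k$ on $I_k$. For a generic complex matrix $\gamma$, put
$$\varphi_r(y,z)=\sum_{(i,j)\in\lambda}\gamma_{r,(i,j)}\,q^it^jy^iz^j,\qquad F=\prod_k\det\big(\varphi_r(y_l,z_l)\big)_{r\le\nu'_k,\ l\in I_k}.$$

The polynomial $F$ is the image of $\bigotimes_k(e_1\wedge\dots\wedge e_{\nu'_k})$ under the equivariant map $e_{r_1}\otimes\dots\otimes e_{r_N}\mapsto\prod_l\varphi_{r_l}(y_l,z_l)$. This tensor is a highest weight vector of weight $\nu$. By Schur–Weyl duality, the coefficient $F_{ij}$ of $q^it^j$ in $F$ lies in the $S^\nu$-isotypic component of $\mathcal P$. It has bidegree $(i,j)$.

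By the Cauchy–Binet formula, the $k$th factor of $F$ has value
$$\sum_{D\subseteq\lambda,\ |D|=\nu'_k}\pm\det(\gamma_{[\nu'_k],D})\,\Delta_D(S_k)\,(q,t)^{\tau(D)}$$
at $\omega$. The maximal minors of a generic matrix are linearly independent polynomials, and $\Delta_{D_k}(S_k)\neq0$. So the exponent $\tau(D_k)$ occurs in this factor. The least $(a,b)$-degree of a term is additive under products. Hence $F_{ij}(\omega)\ne0$ for some $(i,j)$ with $ai+bj\le(a,b)\cdot\tau(\mathbf D)$. By Lemma 3.1, $S^\nu$ occurs in $R_\lambda$ in a bidegree at most $(i,j)$. ∎

**Example 3.6.** Take $\nu=(2,2)$. For $\lambda=(3,1)$, two vertical dominoes violate (1) when $T$ is the bottom row. The covers give $(2,0)$ and $(1,1)$, and $\widetilde K_{\nu\lambda}=q^2+qt$. For $\lambda=(2,2)$, the covers give $(2,0)$, $(1,1)$ and $(0,2)$, while $\widetilde K_{\nu\lambda}=q^2+t^2$. So the convex hull in Proposition 3.5 is needed.

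## 4. From fillings to random matrices

Let $\mathbb F$ be a field with $Q$ elements, and put $\eta=1/Q$ and $\mathcal O=\mathbb F[[\varepsilon]]$. Let $V=V_1\oplus\dots\oplus V_{\lambda_1}$ with $V_r=\mathbb F^{\lambda'_r}$. Let $\mathfrak u$ be the space of matrices $\theta$ with $\theta V_r\subseteq\bigoplus_{r'>r}V_{r'}$, and let $A_r$ be the block of $\theta$ mapping $V_r$ to $V_{r+1}$. Define a nonzero homogeneous polynomial on $\mathfrak u$ by
$$f(\theta)=\prod_{r=2}^{\lambda_1}\det\big(\text{first }\lambda'_r\text{ columns of }A_{r-1}\cdots A_1\big).$$

A **flag** in $V$ is a chain $0=\Phi_0\subseteq\dots\subseteq\Phi_n=V$. Its weight is $\prod_cx_c^{\dim\Phi_c/\Phi_{c-1}}$. If $\theta_0$ is nilpotent with Jordan blocks of sizes $\kappa$, then the total weight of the $\theta_0$-stable flags is $\widetilde H_\kappa(x;0,Q)$. This is classical; see [Me, Section 2]. For $\theta\in\mathfrak u(\mathcal O)$, let $\kappa(\theta)$ be the Jordan type of $\theta_0=\theta\bmod\varepsilon$.

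**Proposition 4.1.** *For the Haar probability measure on $\mathfrak u(\mathcal O)$, we have the identity of power series in $q$*
$$\int_{\mathfrak u(\mathcal O)}q^{\mathrm{val}f(\theta)}\,\widetilde H_{\kappa(\theta)}(x;0,Q)\,d\theta=C(q,\eta)\,\widetilde H_\lambda(x;q,Q),$$
*where*
$$C(q,\eta)=\prod_u\frac{1-\eta^{\mathrm{arm}(u)+1}}{1-q^{\mathrm{leg}(u)+1}\eta^{\mathrm{arm}(u)+1}}$$
*and $u$ runs over the cells of $\lambda'$ above the bottom row.*

*Proof.* We first reduce to flags in the summands. The integral is a sum over flags $\Phi$ in $V$. The term for $\Phi$ is its weight times the integral of $q^{\mathrm{val}f}$ over those $\theta$ for which $\theta_0$ preserves $\Phi$. The flag $\Phi$ induces a flag $\Phi^r$ in each $V_r=V_{\ge r}/V_{>r}$.

The group $1+\mathfrak u(\mathbb F)$ acts transitively on the flags inducing a given tuple $(\Phi^r)$. Conjugation by this group preserves the measure and each $A_r$. The stabilizer of $\Phi$ is $1+\{\theta_0\in\mathfrak u(\mathbb F):\theta_0\text{ preserves }\Phi\}$. So the size of the orbit is the reciprocal of the probability that $\theta_0$ preserves $\Phi$. Taking $\Phi=\bigoplus_r\Phi^r$ as the representative, the integral becomes
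$$\sum_{(\Phi^r)}\Big(\prod_r\text{weight}(\Phi^r)\Big)\,\mathbb E\big[q^{\mathrm{val}f}\big]. \tag{6}$$
In this expectation the $A_r$ are independent, and $A_r$ is uniform among the matrices over $\mathcal O$ whose reduction maps $\Phi^r_c$ into $\Phi^{r+1}_c$ for all $c$.

Next we build a filling from the $A_r$. Let $G^r=V_r\otimes\mathcal O$. For $0\le c\le n$ let $G^r_c$ be the preimage of $\Phi^r_c$, and extend this to $c\in\mathbb Z$ by $G^r_{c-n}=\varepsilon G^r_c$. An **adapted basis** of $G^r$ is a basis colored by $[n]$ in which the vectors of color $c$ lie in $G^r_c$ and project to a basis of $G^r_c/G^r_{c-1}$. We construct an ordered adapted basis of each $G^r$, and its colors form row $r$ of a filling $\sigma$ of $\lambda'$.

For the bottom row, choose an adapted basis of $V_1$ whose first $j$ vectors span the first $j$ coordinates, for every $j$. Its colors record the Schubert cell of $\Phi^1$. A given color word arises from exactly $Q^{i}$ flags, where $i$ is its number of inversions.

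Suppose that $g_1,g_2,\dots$ is the basis of $G^r$. Conditionally on $A_1,\dots,A_{r-1}$, the vectors $A_rg_j$ are independent, and $A_rg_j$ is uniform in $G^{r+1}_\beta$, where $\beta$ is the color of $g_j$. We choose the basis $h_1,h_2,\dots$ of $G^{r+1}$ one vector at a time. Let $u$ be the $j$th cell of row $r+1$, and suppose that $h_1,\dots,h_{j-1}$ are part of an adapted basis. Let a bar denote images in the quotient of $G^{r+1}$ by their span.

The vector $\overline{A_rg_j}$ is uniform in $\overline G_\beta$ and almost surely nonzero. Write the least index $e$ with $\overline{A_rg_j}\in\overline G_e$ as $e=c-w_un$, with $c\in[n]$ and $w_u\ge0$. Choose $h_j\in G^{r+1}_c$ with $\overline{A_rg_j}=\varepsilon^{w_u}\overline{h_j}$, and set $\sigma(u)=c$. By minimality of $e$, the vectors $h_1,\dots,h_j$ are again part of an adapted basis.

In these bases all the determinants defining $f$ are triangular. The cell $u$ contributes $\varepsilon^{w_u}$ to $\mathrm{leg}(u)+1$ of them. Therefore
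$$\mathrm{val}f(\theta)=\sum_uw_u(\mathrm{leg}(u)+1).$$

It remains to compute probabilities. When we reach $u$, the unused colors of its row form a multiset of size $\mathrm{arm}(u)+1$. Suppose that $c$ occurs $p_u$ times in this multiset, and that $k_u$ of its elements precede $c$ in the order $\prec_\beta$. Put $\delta=1$ if $c>\beta$ and $\delta=0$ otherwise. The condition $e\le\beta$ means $w_u\ge\delta$, and
$$\dim\overline G_\beta/\overline G_e=k_u+(w_u-\delta)(\mathrm{arm}(u)+1),\qquad \dim \overline G_e/\overline G_{e-1}=p_u.$$
So the outcome $(c,w_u)$ has conditional probability $\eta^{k_u+(w_u-\delta)(\mathrm{arm}(u)+1)}(1-\eta^{p_u})$. Weighting by $q^{w_u(\mathrm{leg}(u)+1)}$ and summing over $w_u$ gives
$$\frac{\eta^{k_u}\,(1-\eta^{p_u})\,q^{\delta(\mathrm{leg}(u)+1)}}{1-q^{\mathrm{leg}(u)+1}\eta^{\mathrm{arm}(u)+1}}. \tag{7}$$

Now fix $\sigma$ and a row above the bottom, of length $m$ and content $\pi$. Write $(\eta)_m=\prod_{i=1}^m(1-\eta^i)$. The number of flags of weight $x^\pi$ is $Q^{P}(\eta)_m/\prod_c(\eta)_{\pi_c}$, where $P$ is the number of pairs of cells in the row with different entries. Along the row, $\prod_u(1-\eta^{p_u})=\prod_c(\eta)_{\pi_c}$. Moreover, $P-\sum_uk_u$ is the contribution of the row to $\mathrm{inv}(\sigma)$, and $(\eta)_m=\prod_u(1-\eta^{\mathrm{arm}(u)+1})$.

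Multiplying the flag counts by the factors (7), we see that $\sigma$ contributes $C(q,\eta)\,q^{\mathrm{maj}(\sigma)}Q^{\mathrm{inv}(\sigma)}x^\sigma$ to (6). Theorem 2.2 completes the proof. ∎

## 5. Newton polygons

### 5.1. A geometric lemma

Fix a prime $p$. Let $Y_\kappa\subseteq\mathfrak u(\overline{\mathbb F}_p)$ be the locally closed set of matrices of Jordan type $\kappa$.

**Lemma 5.1.** *The variety $Y_\kappa$ is nonempty exactly when $\kappa\trianglelefteq\lambda$. In that case every irreducible component has codimension $n(\kappa)-n(\lambda)$ in $\mathfrak u$.*

*Proof.* Fix a nilpotent matrix of type $\kappa$. Consider the partial flags with subquotients of dimensions $\lambda'_1,\lambda'_2,\dots$ such that the matrix maps each space into the next smaller one. By Spaltenstein's theorem, they form a variety that is nonempty exactly when $\kappa\trianglelefteq\lambda$, and that has pure dimension $n(\kappa)-n(\lambda)$; see [Sp] and [Hs, Proposition 8.2].

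The pairs consisting of a matrix of type $\kappa$ and such a flag form a homogeneous bundle in two ways. The first base is the conjugacy class, of dimension $N^2-N-2n(\kappa)$, with Spaltenstein's variety as fiber. The second is the partial flag variety, of dimension $\dim\mathfrak u=\binom N2-n(\lambda)$, with fiber $Y_\kappa$. Hence $Y_\kappa$ has pure dimension $\binom N2-n(\kappa)$. ∎

Since the Kostka–Foulkes matrix is unitriangular, there are unique polynomials $U_{\kappa\lambda}(q,\eta)$ with
$$K_{\nu\lambda}(q,\eta)=\sum_\kappa K_{\nu\kappa}(\eta)\,U_{\kappa\lambda}(q,\eta). \tag{8}$$
Setting $\eta=0$ and using (3) gives $U_{\kappa\lambda}(q,0)=K_{\kappa'\lambda'}(q)$. The main point is that no lower power of $q$ appears when $\eta\neq0$.

**Proposition 5.2.** *We have $U_{\kappa\lambda}=0$ unless $\kappa\trianglelefteq\lambda$. If $\kappa\trianglelefteq\lambda$, then $U_{\kappa\lambda}(q,\eta)$ is $q^{\mathrm{mc}(\kappa',\lambda')}$ times a polynomial with positive constant term.*

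*Proof.* By (8), the coefficient of $\widetilde H_\kappa(x;0,Q)$ in $\widetilde H_\lambda(x;q,Q)$ is $Q^{n(\lambda)-n(\kappa)}U_{\kappa\lambda}(q,\eta)$. For $n\ge N$ the polynomials $\widetilde H_\kappa(x;0,Q)$ are linearly independent. Proposition 4.1 therefore gives, for every power $Q=1/\eta$ of $p$,
$$C(q,\eta)\,U_{\kappa\lambda}(q,\eta)=Q^{n(\kappa)-n(\lambda)}\sum_{e\ge0}q^e\,\mathrm{vol}\{\theta:\ \kappa(\theta)=\kappa,\ \mathrm{val}f(\theta)=e\}. \tag{9}$$
If $Y_\kappa$ is empty, then $U_{\kappa\lambda}$ vanishes for infinitely many $\eta$ and hence is zero.

Otherwise, let $d$ be the least value of $\mathrm{val}f(\theta)$ over all $\theta\in\mathfrak u(\overline{\mathbb F}_p[[\varepsilon]])$ with $\theta_0\in Y_\kappa$. It is finite, since $f(\theta_0+\varepsilon\theta_1)\neq0$ whenever $f(\theta_1)\neq0$. The right side of (9) is divisible by $q^d$ for every $Q$, and $C(0,\eta)\neq0$. So the polynomial $U_{\kappa\lambda}$ is divisible by $q^d$.

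The coefficient of $q^d$ in (9) counts points of
$$Z=\Big\{(\theta_0,\dots,\theta_d)\in Y_\kappa\times\mathfrak u^d:\ f\Big(\sum_i\theta_i\varepsilon^i\Big)\not\equiv0\pmod{\varepsilon^{d+1}}\Big\}.$$
This set is nonempty by the choice of $d$, and it is *open* in $Y_\kappa\times\mathfrak u^d$. By Lemma 5.1 it has pure dimension $(d+1)\dim\mathfrak u-n(\kappa)+n(\lambda)$. So the coefficient of $q^d$ in (9) is exactly $|Z(\mathbb F)|/Q^{\dim Z}$.

Let $Q\to\infty$ through fields over which all components of $Z$ are defined. By the Lang–Weil estimate [LW], this ratio tends to the number of components, which is positive. Also $C(0,\eta)\to1$. Hence $q^{-d}U_{\kappa\lambda}$ has positive constant term. Finally, $U_{\kappa\lambda}(q,0)=K_{\kappa'\lambda'}(q)$ shows that $d=\mathrm{mc}(\kappa',\lambda')$. ∎

### 5.2. Proof of the main theorem

*Proof of Theorem 1.1.* By Proposition 5.2, the nonzero summands of (8) are those with $\kappa\trianglelefteq\lambda$ and $\kappa\trianglelefteq\nu$. Each is
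$$q^{\mathrm{mc}(\kappa',\lambda')}\,\eta^{\mathrm{mc}(\nu,\kappa)}$$
times a polynomial with positive constant term. Give $q$ and $\eta$ any positive degrees. The terms of least degree then come from these constant terms, so they do not cancel. Thus $\mathrm{Newton}(K_{\nu\lambda}(q,\eta))+\mathbb R^2_{\ge0}$ is the convex hull of the displayed exponents plus $\mathbb R^2_{\ge0}$. The reflection $(i,j)\mapsto(i,n(\lambda)-j)$ turns this into
$$\mathrm{Newton}(\widetilde K_{\nu\lambda})+\mathbb R_{\ge0}\times\mathbb R_{\le0}=B(\nu).$$

Proposition 3.5 gives the corresponding statement for $A(\nu)$. By (2), $\mathrm{Newton}(\widetilde K_{\nu\lambda})=\tau(\lambda)-\mathrm{Newton}(\widetilde K_{\nu'\lambda})$, which supplies the other two quadrants. A convex polygon is the intersection of its sums with the four quadrants, because every linear functional is nonnegative on one of them. ∎

**Example 5.3.** Let $\lambda=(3,2)$ and $\nu=\nu'=(3,1,1)$, so $\tau(\lambda)=(4,2)$. In a cover, $D_1$ is $(3)$ or $(2,1)$ and the other two diagrams are single cells. So $A(\nu)$ has vertices $(3,0)$ and $(1,1)$. The only vertex of $B(\nu)$ is $(1,2)$, which comes from $\kappa=(3,1,1)$. Theorem 1.1 gives the parallelogram with vertices $(1,1),(3,0),(3,1),(1,2)$, in agreement with
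$$\widetilde K_{\nu\lambda}=qt+q^3+2q^2t+qt^2+q^3t.$$

## 6. M-convexity and saturation

### 6.1. The monomial coefficients

**Lemma 6.1.** *The $t$-degrees of $c_\mu(q,t)$ and $c_\mu(0,t)$ agree, and so do the $q$-degrees of $c_\mu(q,t)$ and $c_\mu(q,0)$.*

*Proof.* Write $J_\lambda=\sum_{\rho\trianglelefteq\lambda}J_{\lambda\rho}(q,\eta)\,m_\rho$. By (3) and (4), $J_\lambda(x;q,0)=\sum_\nu K_{\nu'\lambda'}(q)s_\nu$. For real $q\ge0$, the term $\nu=\lambda$ shows that $J_{\lambda\rho}(q,0)>0$ for all $\rho\trianglelefteq\lambda$.

By (4), $\eta^{n(\lambda)}c_\mu(q,\eta^{-1})$ is the coefficient of $x^\mu$ in $J_\lambda$ evaluated at the variables $x_k\eta^r$, for $k\in[n]$ and $r\geq0$. This coefficient is
$$\sum J_{\lambda,\mathrm{sort}(e)}(q,\eta)\,\eta^{\sum_{k,r}re_{kr}},$$
summed over nonnegative integer arrays $e$ with $\sum_re_{kr}=\mu_k$ and $\mathrm{sort}(e)\trianglelefteq\lambda$. By positivity, its order in $\eta$ is the least value of $\sum re_{kr}$, which is the same for all $q\ge0$. This proves the first claim. The second follows from (2). ∎

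A real function $g$ on $\{\mu\in\mathbb N^n:|\mu|=N\}$ is **M-convex** if, whenever $\mu_k>\tilde\mu_k$, there is an $l$ with $\mu_l<\tilde\mu_l$ and
$$g(\mu)+g(\tilde\mu)\ge g(\mu-e_k+e_l)+g(\tilde\mu+e_k-e_l).$$
It is **M-concave** if $-g$ is M-convex.

*Proof of Theorem 1.2.* Part 1 follows from Proposition 3.4 and (5).

The polynomial $c_\mu$ has a constant term because $\widetilde K_{(N)\lambda}=1$. By Lemma 6.1, its Newton polygon contains the projections onto both axes of each of its points. By convexity it is closed under moving left or down inside $\mathbb R^2_{\ge0}$. This proves part 2.

By part 2, replacing a negative $a$ or $b$ by $0$ does not change the maximum in part 3. So assume that $a,b\ge0$. By part 1 and Lemma 3.2, the maximum is $(a,b)\cdot\tau(\lambda)-g(\mu)$, where $g(\mu)$ is the least value of $(a,b)\cdot\tau(\mathbf D)$ over weak covers of type $\mu$.

This is a minimum cost flow problem. Take one source $u$ of supply $1$ and one intermediate node $d$ for each cell of $\lambda$, and sinks $k\in[n]$ of demand $\mu_k$. Take arcs $u\to d$ of cost $0$ for $d\le u$, and arcs $d\to k$ of cost $(a,b)\cdot d$. All capacities are $1$. By Lemma 3.2, the integer flows give exactly the weak covers of type $\mu$.

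Take optimal integer flows for $\mu$ and $\tilde\mu$, with $\mu_k>\tilde\mu_k$. Decompose their difference into paths and cycles that follow its sign on each arc. One path joins $k$ to a sink $l$ with $\mu_l<\tilde\mu_l$. Subtract this path from the first flow and add it to the second. On each arc the new values lie between the old ones, so we obtain feasible flows for $\mu-e_k+e_l$ and $\tilde\mu+e_k-e_l$ with the same total cost. Thus $g$ is M-convex. ∎

*Proof of Corollary 1.4.* If $g$ is M-convex and $0<\xi\le1$, then $\sum_\mu\xi^{g(\mu)}x^\mu/\mu!$ is Lorentzian [BH, Theorem 3.14]. Take $\xi=\exp(-1)$ and $g(\mu)=-\log\hat c_\mu$. This function is M-convex by Theorem 1.2 with $(a,b)=(\log q,\log t)$. ∎

### 6.2. Saturation

**Lemma 6.2.** *Every power of $q$ from $q^0$ to the degree of $c_\mu(q,q)$ occurs in $c_\mu(q,q)$.*

*Proof.* Consider the derivations
$$\delta_y=\sum_ly_l(y_l\partial_{y_l}+z_l\partial_{z_l}),\qquad \delta_z=\sum_lz_l(y_l\partial_{y_l}+z_l\partial_{z_l}).$$
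They commute with $\mathfrak S_N$, so $L\circ\delta_y$ is alternating. It can be nonzero on a monomial only if the exponents of that monomial are obtained from $\lambda$ by moving one cell a step to the left. Such a list has a repeated entry, so $L\circ\delta_y=0$. By the Leibniz rule, $\delta_y$ preserves $\mathcal J$. The same holds for $\delta_z$.

Let $\mathcal A$ be the ring of $\mathfrak S_\mu$-invariants in $R_\lambda$, graded by total degree. By Weyl's theorem, it is generated by the power sums $p^k_{ij}=\sum_{l\in I_k}y_l^iz_l^j$ over the blocks $I_k$, with $(i,j)\ne(0,0)$. We have
$$\delta_yp^k_{ij}=(i+j)p^k_{i+1,j},\qquad \delta_zp^k_{ij}=(i+j)p^k_{i,j+1}.$$

Suppose that $\mathcal A_d=0$. Then $\mathcal A_{<d}$ is stable under $\delta_y$, under $\delta_z$, and under multiplication by $p^k_{10}$ and $p^k_{01}$, since these all have degree one. Taking commutators shows that it is stable under multiplication by every $p^k_{ij}$. It contains $1$, so it equals $\mathcal A$. ∎

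*Proof of Corollary 1.3.* By Lemma 6.2, the support is $\{(\mu,d):0\le d\le h(\mu)\}$, where $h(\mu)=\deg c_\mu(q,q)$. By Theorem 1.2, $h$ is M-concave. It therefore extends to a concave function on the real simplex [Mu, Theorem 6.42]. The region between $0$ and this extension is convex, and its lattice points are exactly the support. ∎

Corollary 1.3 fails if $q$ and $t$ are kept separate. For $\lambda=(3,1,1)$ we have $c_{(4,1)}=1+q+q^2+t+t^2$, which omits $qt$.

Two questions remain open. We do not know whether the support of $c_\mu$ is always an order ideal in $\mathbb N^2$. If it is, then Theorem 1.2 lists every monomial of $\widetilde H_\lambda$. We also do not know whether $\sum_\mu c_\mu(q,t)\,x^\mu/\mu!$ is Lorentzian for all $q,t>0$. The M-concavity in Theorem 1.2 is the tropical form of that statement.
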